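\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\bbL}{\mathbf{L}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cone}{cone}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\Hom}{\mathrm{Hom}}
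\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\todd}{\mathrm{Td}}
\newcommand{\chern}{\mathit{ch}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Lefschetz formulas via representable bimodules]{Lefschetz and Hirzebruch-Riemann-Roch formulas\\ via representable bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.-C.~Cisinski and G.~Tabuada used noncommutative motives to extend V.~Lunts' Lefschetz formula from Hochschild homology to symmetric monoidal additive invariants. We give a direct proof of their theorem in its full generality. It comes down to three identities for representable bimodules and to the computation of a single cone. Their Lefschetz formula for Weil cohomologies and their Hirzebruch-Riemann-Roch formula are also obtained without motives.
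\end{abstract}

\maketitle

\section{Introduction: traces and representable bimodules}

Fix a commutative ring $k$. Building on the work of Lunts \cite{Lunts} and Shklyarov \cite{Shklyarov} on Hochschild homology, Cisinski and Tabuada proved the following Lefschetz formula.

\begin{theorem}{(see \cite[Thm.~1.7]{CT})}\label{thm:main}
Suppose that $K_0(k)=\bbZ$, as is the case for a local ring. Let $L:\dgcat(k)\to\mathsf{D}$ be a symmetric monoidal additive invariant whose restriction to smooth and proper dg categories is strongly monoidal. For every smooth and proper dg category $\cA$ and every perfect $\cA$-bimodule $M$, one has
\begin{equation}\label{eq:main}
\sum_i(-1)^i\,\mathrm{rk}\,\HH_i(\cA;M)=\Tr L(\Phi_M)\quad\text{in }\End_{\mathsf{D}}(\unit)\,.
\end{equation}
\end{theorem}

As in \cite[Prop.~7.2]{CT}, the alternating sum is the rank of the perfect complex $\HH(\cA;M)$, that is, the integer $n$ such that $[\HH(\cA;M)]=n[k]$ in $K_0(k)$. The same article contains two companion results.

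\begin{theorem}{(see \cite[Thm.~1.9]{CT})}\label{thm:Weil}
Suppose that $k$ is a field, and let $H^\ast$ be a Weil cohomology on smooth and proper $k$-schemes. For every such scheme $X$ and every bounded complex $\cE$ of coherent sheaves on $X\times X$, one has
$$\sum_i(-1)^i\dim\HH_i(\cE)=\Tr H^{\mathrm{even}}(\Phi_\cE)-\Tr H^{\mathrm{odd}}(\Phi_\cE)\,.$$
Here $\HH_i(\cE)=H^{-i}(X,\bbL\Delta^\ast\cE)$, where $\Delta$ is the diagonal, and $H^\ast(\Phi_\cE)$ is the action of the correspondence $\chern(\cE)\cdot\sqrt{\todd_{X\times X}}$.
\end{theorem}

\begin{theorem}{(see \cite[Thm.~1.11]{CT})}\label{thm:HRR}
A strongly symmetric monoidal additive invariant $L$ carries canonical Chern characters $\chern_L:K_0(\cA)\to\Hom_{\mathsf{D}}(\unit,L(\cA))$ and, for $\cA$ proper, a canonical pairing $e:L(\cA)\otimes L(\cA^\op)\to\unit$. Put $\langle u,v\rangle=e\circ(u\otimes v)$. If $\cA$ is proper, $M$ and $N$ are perfect $\cA$-modules, and $DM$ is the dual of $M$, then
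$$\chern_L(\bbR\Hom_\cA(M,N))=\langle\chern_L(N),\chern_L(DM)\rangle\,.$$
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{CT} rests on five results:
\begin{itemize}
\item[(1)] the description by bimodules of the morphisms of the Morita homotopy category $\Hmo(k)$ and of their composition \cite{Toen,IMRN};
\item[(2)] the universal property of the category of motives $\Hmo_0(k)$ \cite{IMRN};
\item[(3)] its monoidal refinement \cite[Prop.~5.5]{CT};
\item[(4)] the rigidity of smooth and proper dg categories in $\Hmo(k)$ \cite{CT1};
\item[(5)] the computation of motivic traces \cite[Prop.~4.3]{Semi}.
\end{itemize}
The purpose of this note is to give a proof which uses none of them. We assume only the facts on perfect modules and resolutions recalled in Section~\ref{sec:dg}, which already underlie the statement.

The idea is to treat $M$ as a variable. A linear identity between matrices may be checked on matrices of rank one, and the analogues of these are the representable bimodules. They need not generate the Grothendieck group of bimodules. However, Morita invariance and the K\"unneth formula say that their inclusion induces an isomorphism
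$$L(\cA^\op)\otimes L(\cA)\stackrel{\sim}{\too}L(\perf(\cA^\op\otimes\cA))\,.$$
Hence the effect of $L$ on a dg functor of $M$ can be read off from the representable case. Three applications of this observation give
$$\Tr L(\Phi_M)=\chern_L(\HH(\cA;M))$$
over any ring $k$, and without any additivity; see Proposition~\ref{prop:trace}. Additivity serves only to identify the right-hand side with an integer, and for this it is needed only for the quiver $1\to2$; see Lemma~\ref{lem:cone}.

The closest earlier argument is that of Shklyarov and Lunts for Hochschild homology over a field, whose outline we follow; Remark~\ref{rk:credit} gives the details. Theorems~\ref{thm:main} and \ref{thm:Weil} are proved in Section~\ref{sec:Lefschetz}, and Theorem~\ref{thm:HRR} in Section~\ref{sec:HRR}.

\subsection*{Notations}
We write $\dgcat(k)$ for the category of small dg categories over $k$. All tensor products of dg categories and of modules are underived, and the Koszul sign rule is in force. Monoidal functors are lax unless they are called strong. We suppress associativity and unit constraints, and write $\tau$ for the symmetry.

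An object $V$ of a symmetric monoidal category is \emph{rigid} if there are an object $W$ and morphisms $e:V\otimes W\to\unit$ and $\delta:\unit\to W\otimes V$ such that
\begin{equation}\label{eq:duality}
(e\otimes\id_V)(\id_V\otimes\delta)=\id_V\,,\qquad(\id_W\otimes e)(\delta\otimes\id_W)=\id_W\,.
\end{equation}
The \emph{trace} of $f:V\to V$ is then $\Tr f=e\,\tau\,(\id_W\otimes f)\,\delta$. It does not depend on the choice of $(W,e,\delta)$; see \cite{DP}.

\section{Differential graded categories}\label{sec:dg}

Given a dg category $\cB$, let $\Mod(\cB)$ be the dg category of right dg $\cB$-modules, and let $h_x=\cB(-,x)$. We denote by $\perf(\cB)$ the smallest full dg subcategory of $\Mod(\cB)$ which contains the $h_x$ and is stable under shifts, cones and retracts up to homotopy. The following facts are standard; see \cite[\S\S3--5]{Deriving} and \cite[\S3, \S4.6]{ICM}.
\begin{itemize}
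\item[(P1)] The objects of $\perf(\cB)$ are the homotopically projective modules which are perfect, i.e.\ compact in the derived category. In particular, every perfect module receives a quasi-isomorphism from one of them, quasi-isomorphisms between them are homotopy equivalences, and they compute derived Homs and derived tensor products.
\item[(P2)] The Yoneda embedding $h$ of $\cB$ into any small full dg subcategory of $\perf(\cB)$ containing the $h_x$ is a Morita equivalence, i.e.\ induces an equivalence of derived categories. Every quasi-equivalence is a Morita equivalence.
\item[(P3)] A dg functor $\Mod(\cB)\to\Mod(\cC)$ preserves shifts, cones and retracts up to homotopy. If it sends the $h_x$ into $\perf(\cC)$, it therefore sends $\perf(\cB)$ into $\perf(\cC)$.
\end{itemize}
For example, a dg functor $F:\cB\to\perf(\cC)$ has an extension
$$F_!=-\otimes_\cB F:\perf(\cB)\too\perf(\cC)\,,\qquad F_!\circ h\simeq F\,.$$

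The dg category $\perf(\cB)$ is not small, but each argument below involves only finitely many dg functors. We tacitly replace the categories $\perf(\cB)$ by small full subcategories which contain the representable modules and the modules under discussion, and which are stable under these functors. By (P2), enlarging these subcategories changes nothing.

Derived tensor products of dg categories are defined by means of a functor $Q:\dgcat(k)\to\dgcat(k)$ and a natural quasi-equivalence $q:Q\cB\to\cB$ such that $Q\cB$ is \emph{locally cofibrant}; see \cite[Prop.~2.3]{Toen}. This means that its complexes of morphisms are degreewise projective and homotopically projective. Over a field one may take $Q=\id$. Bimodules, smoothness and Hochschild homology for a dg category $\cA$ are by definition those for $Q\cA$. We may thus assume from now on that the dg category called $\cA$ is locally cofibrant.

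Put $\cA^e=\cA^\op\otimes\cA$. A \emph{bimodule} $M$ is a right $\cA^e$-module. We write its values as $M(a,b)$, contravariant in $a$ and covariant in $b$, like those of the diagonal bimodule $\cA(a,b)$. The bimodule represented by $(y,z)\in\cA^e$ is
\begin{equation}\label{eq:rankone}
(y\boxtimes z)(a,b)=\cA(y,b)\otimes\cA(a,z)\,.
\end{equation}
For $M\in\perf(\cA^e)$, the Hochschild complex is $\HH(\cA;M)=M\otimes_{\cA^e}\cA$.

The dg category $\cA$ is \emph{smooth} if its diagonal bimodule is perfect. It is \emph{proper} if its complexes of morphisms are perfect, in which case (P1) provides a dg functor
\begin{equation}\label{eq:p}
p:\cA\otimes\cA^\op\too\perf(k)\,,\qquad p(x,y)=\cA(y,x)\,.
\end{equation}
Assume that $\cA$ is proper. Then $(y\boxtimes z)(-,x)=p(x,y)\otimes h_z$ lies in $\perf(\cA)$. By (P3) and by symmetry, every $M\in\perf(\cA^e)$ therefore defines dg functors
\begin{align*}
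\Phi_M&:\cA\too\perf(\cA)\,,& x&\longmapsto M(-,x)\,,\\
\Psi_M&:\cA^\op\too\perf(\cA^\op)\,,& w&\longmapsto M(w,-)\,.
\end{align*}

\section{Symmetric monoidal Morita invariants}\label{sec:invariants}

Let $T$ be the $k$-linear category generated by one arrow $1\to2$, and let $\iota_1,\iota_2:k\to T$ be its two objects.

\begin{definition}
A functor $L:\dgcat(k)\to\mathsf{D}$ is a \emph{Morita invariant} if it inverts Morita equivalences. It is an \emph{additive invariant} if, in addition, $\mathsf{D}$ is additive and $\iota_1,\iota_2$ induce an isomorphism $L(\cB)\oplus L(\cB)\to L(T\otimes\cB)$ for every $\cB$. It is \emph{symmetric monoidal} if $\mathsf{D}$ is a symmetric monoidal category and the restriction of $L$ to degreewise flat dg categories is endowed with a symmetric monoidal structure
$$\eta:\unit\too L(k)\,,\qquad\mu:L(\cB)\otimes L(\cC)\too L(\cB\otimes\cC)\,.$$
\end{definition}

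In this section, $L$ is a symmetric monoidal Morita invariant for which $\eta$ is invertible. We use $\eta$ and $L(h)$ to make the identifications
$$L(k)=\unit\,,\qquad L(\perf(\cB))=L(\cB)\,.$$
In this way $L(\Phi_M)$ becomes an endomorphism of $L(\cA)$. It is the one appearing in \eqref{eq:main}, since the morphism attached to $M$ in \cite{CT} is the zigzag $h^{-1}\circ\Phi_M$. Likewise, an object $X$ of $\perf(\cB)$ is a dg functor $k\to\perf(\cB)$, and its image under $L$ is the \emph{Chern character}
$$\chern_L(X):\unit\too L(\cB)\,.$$
Note that $\chern_L(k)=\id_\unit$.

The next lemma is well known; compare \cite[Cor.~2.12]{CS}. We include the usual proof by a path object; see \cite[\S2.9]{Drinfeld} and \cite[Lemma~4.1]{Path}.

\begin{lemma}\label{lem:homotopy}
Let $F,G:\cB\to\perf(\cC)$ be dg functors, and let $u:F\to G$ be a closed natural transformation of degree zero whose components are quasi-isomorphisms. Then $L(F)=L(G)$.
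\end{lemma}

\begin{proof}
Let $\cI$ be the following dg category. Its objects are the homotopy equivalences $f:X\to Y$ of $\perf(\cC)$. The complex $\cI(f,f')$ consists of the elements of $\Hom(\cone f,\cone f')$ which send $Y$ into $Y'$. Passing to the quotient $X[1]$ and shifting back defines a dg functor $s:\cI\to\perf(\cC)$, and restricting to $Y$ defines a dg functor $t:\cI\to\perf(\cC)$. They have the common section $i:X\mapsto\id_X$.

The functor $t$ is surjective on objects and on complexes of morphisms. Its kernel on $\cI(f,f')$ is $\Hom(X[1],\cone f')$, which is acyclic because $\cone f'$ is contractible. So $t$ is a quasi-equivalence, and $L(s)=L(i)^{-1}=L(t)$. Finally, $x\mapsto u_x$ defines a dg functor $U:\cB\to\cI$ with $sU=F$ and $tU=G$.
\end{proof}

Thus $\chern_L(X)$ and $L(\Phi_M)$ depend only on the homotopy types of $X$ and $M$. Moreover, $L(F_!)=L(F)$ for every $F:\cB\to\perf(\cC)$, whence
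\begin{equation}\label{eq:natural}
\chern_L(F_!X)=L(F)\circ\chern_L(X)\,.
\end{equation}

\begin{lemma}\label{lem:cone}
If $L$ is an additive invariant, then
$$\chern_L(\cone f)=\chern_L(Y)-\chern_L(X)$$
for every closed morphism $f:X\to Y$ of degree zero in $\perf(\cB)$. Consequently, $\chern_L$ induces a homomorphism $K_0(\cB)\to\Hom_{\mathsf{D}}(\unit,L(\cB))$.
\end{lemma}

\begin{proof}
By additivity, each morphism $\unit\to L(T)$ is of the form $L(\iota_1)\,a+L(\iota_2)\,b$ for unique $a,b\in\End_{\mathsf{D}}(\unit)$. Consider first $0\in\perf(k)$. By \eqref{eq:natural}, both $L(\iota_1)\,\chern_L(0)$ and $L(\iota_2)\,\chern_L(0)$ equal the Chern character of the zero $T$-module. Uniqueness gives $\chern_L(0)=0$.

Now let $a,b$ be the coefficients of $\chern_L(\Gamma)$, where $\Gamma=\cone(h_1\to h_2)\in\perf(T)$. A morphism $f$ as in the statement is a dg functor $F:T\to\perf(\cB)$, and $F_!\Gamma\simeq\cone f$. By \eqref{eq:natural},
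$$\chern_L(\cone f)=\chern_L(X)\,a+\chern_L(Y)\,b\,,$$
where $a$ and $b$ depend neither on $\cB$ nor on $f$. The morphism $0\to k$ of $\perf(k)$ gives $b=1$. The identity of $k$, whose cone is contractible, gives $a+b=0$.
\end{proof}

We shall apply $L$ to dg functors of several variables. The categories $\perf(\cB)$ need not be flat, so we first extend $\mu$ to all dg categories by the formula
$$\mu_{\cB,\cC}=L(q\otimes q)\circ\mu_{Q\cB,Q\cC}\circ(L(q)\otimes L(q))^{-1}\,.$$
This is natural, and it agrees with the given $\mu$ on flat dg categories. The associativity, unit and symmetry axioms are equalities between natural transformations with source $L(\cB_1)\otimes\cdots\otimes L(\cB_n)$. They hold for the $Q\cB_i$, and so for the $\cB_i$, because $L(q)\otimes\cdots\otimes L(q)$ is invertible.

A dg functor $F:\cB_1\otimes\cdots\otimes\cB_n\to\cC$ now induces a morphism
$$F_\ast=L(F)\circ\mu:L(\cB_1)\otimes\cdots\otimes L(\cB_n)\too L(\cC)\,.$$
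The monoidal axioms say that $F\mapsto F_\ast$ commutes with permutations of the variables and with substitution:
\begin{equation}\label{eq:subst}
\big(F\circ(G_1\otimes\cdots\otimes G_n)\big)_\ast=F_\ast\circ(G_{1\ast}\otimes\cdots\otimes G_{n\ast})\,.
\end{equation}
Here the $G_i$ may themselves have several variables. We record three special cases.
\begin{itemize}
\item[(a)] Fixing a variable at $X\in\perf(\cB)$ composes $F_\ast$ with $\chern_L(X)$ in that variable.
\item[(b)] Restricting a variable from $\perf(\cB)$ to $\cB$ does not change $F_\ast$.
\item[(c)] The dg functors $(K,z)\mapsto K\otimes h_z$ and $(z,K)\mapsto h_z\otimes K$, with $K\in\perf(k)$ and $z\in\cB$, induce the identity of $L(\cB)$. Indeed, by (b) we may take $K=k$.
\end{itemize}

\section{Noncommutative Lefschetz Theorem}\label{sec:Lefschetz}

In the next statement, $k$ is any commutative ring and $\mathsf{D}$ need not be additive.

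\begin{proposition}\label{prop:trace}
Let $L$ be a symmetric monoidal Morita invariant, and $\cA$ a locally cofibrant, smooth and proper dg category. Suppose that $\eta$ and $\mu:L(\cA^\op)\otimes L(\cA)\to L(\cA^e)$ are invertible. Then $L(\cA)$ is rigid. For every $M\in\perf(\cA^e)$, the complex $\HH(\cA;M)$ is perfect and
$$\Tr L(\Phi_M)=\chern_L(\HH(\cA;M))\,.$$
\end{proposition}

\begin{proof}
Put $V=L(\cA)$ and $W=L(\cA^\op)$. With $p$ as in \eqref{eq:p}, define
$$e=p_\ast:V\otimes W\too\unit\,,\qquad c_M=\mu^{-1}\chern_L(M):\unit\too W\otimes V\,.$$
Letting the bimodule vary, we obtain three dg functors
\begin{align*}
\Phi&:\cA\otimes\perf(\cA^e)\too\perf(\cA)\,,&(x,M)&\longmapsto M(-,x)\,,\\
\Psi&:\perf(\cA^e)\otimes\cA^\op\too\perf(\cA^\op)\,,&(M,w)&\longmapsto M(w,-)\,,\\
\Theta&:\perf(\cA^e)\too\perf(k)\,,&M&\longmapsto M\otimes_{\cA^e}\cA\,.
\end{align*}
Their values on representable bimodules are given by \eqref{eq:rankone} and the Yoneda lemma:
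\begin{align*}
\Phi(x,y\boxtimes z)&\simeq p(x,y)\otimes h_z\,,\\
\Psi(y\boxtimes z,w)&\simeq h^\op_y\otimes p(z,w)\,,\\
\Theta(y\boxtimes z)&\simeq p(z,y)\,.
\end{align*}
Here $h^\op_y=\cA(y,-)$ is the $\cA^\op$-module represented by $y$. These isomorphisms are natural in all variables. By (P3), the third one shows that $\Theta$ does take values in $\perf(k)$.

Apply $(-)_\ast$ to the three isomorphisms. Since $\boxtimes_\ast=\mu$, Lemma~\ref{lem:homotopy}, formula \eqref{eq:subst} and rule (c) give
$$\Phi_\ast(\id_V\otimes\mu)=e\otimes\id_V\,,\qquad\Psi_\ast(\mu\otimes\id_W)=\id_W\otimes e\,,\qquad\Theta_\ast\,\mu=e\,\tau\,.$$
Compose these equalities with $c_M$ in the factor $W\otimes V$. By rule (a), we get
\begin{align}
L(\Phi_M)&=(e\otimes\id_V)(\id_V\otimes c_M)\,,\label{eq:one}\\
L(\Psi_M)&=(\id_W\otimes e)(c_M\otimes\id_W)\,,\label{eq:two}\\
\chern_L(\HH(\cA;M))&=e\,\tau\,c_M\,.\label{eq:three}
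\end{align}

Since $\cA$ is smooth, there is a quasi-isomorphism of bimodules $R\to\cA$ with $R\in\perf(\cA^e)$. It gives objectwise quasi-isomorphisms $\Phi_R\to h$ and $\Psi_R\to h^\op$. Hence $L(\Phi_R)=\id_V$ and $L(\Psi_R)=\id_W$ by Lemma~\ref{lem:homotopy}. For $M=R$, the equalities \eqref{eq:one} and \eqref{eq:two} are therefore the identities \eqref{eq:duality}, with $\delta=c_R$. So $V$ is rigid.

For any $M$, equality \eqref{eq:one} and the second identity of \eqref{eq:duality} give
$$(\id_W\otimes L(\Phi_M))\,\delta=(\id_W\otimes e\otimes\id_V)(\delta\otimes c_M)=c_M\,.$$
Thus $\Tr L(\Phi_M)=e\,\tau\,c_M$, and we conclude by \eqref{eq:three}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
As explained in Section~\ref{sec:dg}, we may take $\cA$ locally cofibrant and $M$ in $\perf(\cA^e)$. The dg categories $k$, $\cA$ and $\cA^\op$ are then flat, smooth and proper, so that Proposition~\ref{prop:trace} applies. Write $[\HH(\cA;M)]=n[k]$ in $K_0(k)$. By Lemma~\ref{lem:cone},
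$$\Tr L(\Phi_M)=\chern_L(\HH(\cA;M))=n\,\chern_L(k)=n\cdot\id_\unit\,.$$
This is \eqref{eq:main}.\qed

\subsection*{Proof of Theorem~\ref{thm:Weil}}
As in \cite{CT}, we trivialize the Tate twists. Let $\int_X$ be the trace map of the finite-dimensional graded-commutative algebra $H^\ast(X)$; on classes of zero-cycles it is the degree. We first recall the classical formula
\begin{equation}\label{eq:classical}
\Tr(\gamma\,|\,H^{\mathrm{even}}(X))-\Tr(\gamma\,|\,H^{\mathrm{odd}}(X))=\int_X\Delta^\ast\gamma
\end{equation}
for a correspondence $\gamma\in H^{\mathrm{even}}(X\times X)$. It too is checked in rank one. By the K\"unneth formula, we may take $\gamma=\alpha\otimes\beta$, with $\alpha$ and $\beta$ homogeneous of the same parity. This class acts by $v\mapsto(\int_Xv\alpha)\,\beta$, and so the left-hand side equals $(-1)^{|\beta|}\int_X\beta\alpha=\int_X\alpha\beta$.

Both sides of the theorem are additive in $\cE$, and coherent sheaves on $X\times X$ have finite locally free resolutions \cite[B.8.3]{Fulton}. We may therefore assume that $\cE$ is a vector bundle. Take $\gamma=\chern(\cE)\cdot\sqrt{\todd_{X\times X}}$. The tangent bundle of $X\times X$ restricts on the diagonal to two copies of that of $X$, whence $\Delta^\ast\sqrt{\todd_{X\times X}}=\todd_X$. The right-hand side of \eqref{eq:classical} is thus
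$$\int_X\chern(\Delta^\ast\cE)\cdot\todd_X=\chi(X,\Delta^\ast\cE)=\sum_i(-1)^i\dim\HH_i(\cE)\,.$$
The first equality is the classical Hirzebruch-Riemann-Roch formula for a vector bundle on a smooth complete variety \cite[Cors.~15.2.1 and 18.3.1]{Fulton}, applied to each component of $X$.\qed

\begin{remark}\label{rk:credit}
For Hochschild homology over a field, \eqref{eq:one} is Shklyarov's convolution formula \cite{Shklyarov}. He applies it to prove that $e$ is non-degenerate, and Lunts \cite{Lunts} deduces the Lefschetz formula by computing in dual bases. These arguments draw on known properties of Hochschild homology and on finite-dimensional linear algebra. Our contribution is to carry them out from the axioms on $L$ alone, over any ring. Lemmas~\ref{lem:homotopy} and \ref{lem:cone} replace the properties of Hochschild homology, and the mirror identity \eqref{eq:two} replaces the linear algebra. Petit \cite[\S2]{Petit} has given an abstract form of the final trace computation, for functors to a derived category of modules; there the convolution and its identities are part of the axioms.

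The statements of our auxiliary results can also be extracted from the general theory. Lemma~\ref{lem:cone} is a special case of Tabuada's theorem \cite[Thm.~6.3]{IMRN}, and Proposition~\ref{prop:trace} could be deduced from the computation in $\Hmo(k)$ made in the proof of \cite[Prop.~4.3]{Semi}. Asking for the K\"unneth isomorphism only for the pair $(\cA^\op,\cA)$ is the admissibility condition used by To\"en and Vezzosi \cite{TV} for the $\ell$-adic realization. Finally, the integral in the proof of Theorem~\ref{thm:Weil} appears, over the complex numbers, in a remark of \cite[\S4]{Lunts}. Combining it with \eqref{eq:classical} avoids the comparison of Chow motives with noncommutative motives made in \cite[\S6]{CT}.
\end{remark}

\section{Noncommutative Hirzebruch-Riemann-Roch}\label{sec:HRR}

With Section~\ref{sec:invariants} at hand, the formal argument outlined by Shklyarov in \cite[\S1.2]{Shklyarov} applies to any $L$ as in Theorem~\ref{thm:HRR}.

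\subsection*{Proof of Theorem~\ref{thm:HRR}}
The Chern character is given by Lemma~\ref{lem:cone}. By \eqref{eq:natural} it is compatible with $q:Q\cA\to\cA$, so we may again take $\cA$ locally cofibrant. For $\cA$ proper, the pairing is $e=p_\ast$. The dg functor
$$\Pi:\perf(\cA)\otimes\perf(\cA^\op)\too\perf(k)\,,\qquad(N,N')\longmapsto N\otimes_\cA N'$$
restricts to $p$ on representable modules, up to isomorphism. It is therefore well defined by (P3), and $\Pi_\ast=e$ by rule (b). Rule (a) now gives
$$\chern_L(N\otimes_\cA N')=\langle\chern_L(N),\chern_L(N')\rangle\,.$$
Given $M\in\perf(\cA)$, take for $N'$ the dual $DM:x\mapsto\Hom_\cA(M,h_x)$. This module lies in $\perf(\cA^\op)$, and the canonical map $N\otimes_\cA DM\to\Hom_\cA(M,N)$ is a quasi-isomorphism. Indeed, both assertions are clear for representable $M$, and they are stable under shifts, cones and retracts up to homotopy. By (P1), the target of this map computes $\bbR\Hom_\cA(M,N)$, and the formula follows.\qed

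\begin{thebibliography}{99}

\bibitem{CS} A.~Canonaco and P.~Stellari, \emph{Internal Homs via extensions of dg functors}. Adv. Math. \textbf{277} (2015); arXiv:1312.5619.

\bibitem{CT1} D.-C.~Cisinski and G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}. J. K-Theory \textbf{9} (2012); arXiv:1001.0228.

\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, \emph{Lefschetz and Hirzebruch-Riemann-Roch formulas via noncommutative motives}. J. Noncommut. Geom. \textbf{8} (2014), 1171--1190; arXiv:1111.0257. For this and the other articles listed with an arXiv number, we follow the numbering of the arXiv version.

\bibitem{DP} A.~Dold and D.~Puppe, \emph{Duality, trace, and transfer}. Proceedings of the International Conference on Geometric Topology (Warsaw, 1978), PWN, 1980, 81--102.

\bibitem{Drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}. J. Algebra \textbf{272} (2004), 643--691.

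\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{Deriving} B.~Keller, \emph{Deriving DG categories}. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{ICM} B.~Keller, \emph{On differential graded categories}. International Congress of Mathematicians (Madrid, 2006), Vol.~II, 151--190.

\bibitem{Lunts} V.~Lunts, \emph{Lefschetz fixed point theorems for Fourier-Mukai functors and DG algebras}. J. Algebra \textbf{356} (2012); arXiv:1102.2884.

\bibitem{Semi} M.~Marcolli and G.~Tabuada, \emph{Noncommutative motives, numerical equivalence, and semi-simplicity}. Amer. J. Math. \textbf{136} (2014); arXiv:1105.2950.

\bibitem{Petit} F.~Petit, \emph{The Lefschetz-Lunts formula for deformation quantization modules}. Math. Z. \textbf{273} (2013); arXiv:1112.2191.

\bibitem{Shklyarov} D.~Shklyarov, \emph{Hirzebruch-Riemann-Roch-type formula for DG algebras}. Proc. Lond. Math. Soc. (3) \textbf{106} (2013); arXiv:0710.1937.

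\bibitem{IMRN} G.~Tabuada, \emph{Invariants additifs de dg-cat\'egories}. Int. Math. Res. Not. (2005), no.~53, 3309--3339.

\bibitem{Path} G.~Tabuada, \emph{A new Quillen model for the Morita homotopy theory of DG categories}. arXiv:math/0701205.

\bibitem{Toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}. Invent. Math. \textbf{167} (2007), 615--667.

\bibitem{TV} B.~To\"en and G.~Vezzosi, \emph{Trace and K\"unneth formulas for singularity categories and applications}. arXiv:1710.05902.

\end{thebibliography}

\end{document}
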